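\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Loc}{\operatorname{Locus}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
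\numberwithin{equation}{section}

\begin{document}

\title[Codimension $1$ Fano foliations of large index]{Codimension $1$ Fano foliations of large index on complex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the $n$-dimensional projective manifolds that carry a codimension $1$ Fano foliation of index at least $n/2-1$. Apart from an explicit list, they are Mori fiber spaces whose general fiber has Picard number $1$ and inherits a Fano foliation. This extends the classification of Mukai foliations, which have index $n-3$, and adds new families to it in dimension $4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Codimension $1$ foliations of small degree on $\p^n$ are well understood. Jouanolou determined those of degree at most $1$ \cite{Jou}, and Cerveau and Lins Neto those of degree $2$ \cite{CLN}. On other manifolds, the degree is replaced by an invariant of the canonical class.

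\begin{defn}[see \cite{AD13}]
A foliation $\sF\subsetneq T_X$ on a projective manifold $X$ is \emph{Fano} if $-K_\sF=c_1(\sF)$ is ample. Its \emph{index} $\iota_\sF$ is the divisibility of $-K_\sF$ in $\Pic(X)$. If $\sF$ has codimension $1$, we call $c_\sF:=\dim X-1-\iota_\sF$ its \emph{coindex}. The coindex of a Fano manifold $Z$ of index $\iota_Z$ is $c_Z:=\dim Z+1-\iota_Z$.
\end{defn}

On $\p^n$ the coindex of a Fano foliation is its degree. Coindex $0$ occurs only on $\p^n$ \cite{ADK}. Coindex $1$, the \emph{del Pezzo} case, was classified in \cite{LPT13} and \cite{AD14}. Coindex $2$, the \emph{Mukai} case, was treated by Araujo and Druel in \cite{AD17}. The manifolds in their list with $\rho(X)=1$ are the Fano manifolds of coindex at most $2$. Those with $\rho(X)>1$ are projective space bundles over curves or surfaces, quadric bundles over $\p^1$, and blowups of $\p^5$, $\p^4$ and $Q^4$ at points. Later work concerns the algebraic rank \cite{AD19,Liu}, del Pezzo foliations of higher codimension \cite{Fig}, and foliations of small degree on particular manifolds \cite{BFM,FKLM,Kus}.

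The proof in \cite{AD17} goes through the lists of adjunction theory, which grow quickly with the coindex. Here we treat every coindex $c$ at once, in all dimensions $n\ge 2c$. In terms of the index, this is the range $\iota_\sF\ge n/2-1$. It contains all Mukai foliations.

\begin{thm}\label{thm:one}
Let $\sF$ be a codimension $1$ Fano foliation of index $\iota$ on an $n$-dimensional projective manifold $X$ with $\rho(X)=1$. Suppose that $n\le 3\iota+2$. Then $X$ is a Fano manifold of index $\iota_X\ge\iota+2$. If $\iota_X=\iota+2$ and $n\le 2\iota+1$, then $\sF$ is given by a pencil in $|\sO_X(1)|$.
\end{thm}

For higher Picard number we need one more family of examples. Given a vector bundle $\sV$ on $\p^1$ and integers $0\le a\le b$, set
$$P(\sV;a,b):=\p_{\p^1}\big(\sV\oplus\sO(a)\oplus\sO(b)\big).$$
Let $\xi$ be the tautological class and $\Phi$ a fiber. The last two summands define sections $x$ of $\xi-a\Phi$ and $y$ of $\xi-b\Phi$. Let $t$ be an equation of a fiber. We endow $P(\sV;a,b)$ with the foliation given by the pencil $\langle x,t^{b-a}y\rangle$, and set $B:=\{x=y=0\}=\p(\sV)$.

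\begin{thm}\label{thm:main}
Let $X$ be a projective manifold of dimension $n\ge4$ with $\rho(X)>1$. Let $\sF$ be a codimension $1$ Fano foliation on $X$ of index $\iota\ge n/2-1$, and write $-K_\sF\sim\iota L$. Then one of the following holds.
\begin{enumerate}
\item There is an elementary contraction of fiber type $\pi:X\to Y$ whose general fiber $Z$ is a Fano manifold with $\Pic(Z)=\mathbb Z[L_{|Z}]$ and $\iota_Z=\iota+2+\delta$, where $\delta\ge0$. Thus
$$c_\sF=\dim Y+c_Z+\delta.$$
The foliation $\sF$ induces on $Z$ a codimension $1$ Fano foliation of index between $\iota$ and $\iota+\delta$. If $\delta=0$, it is given by a pencil in $|L_{|Z}|$.
\item $\iota\ge2$, $X\cong\p_Y(\sE)$, and $\sF$ is the pullback of a foliation $\sG$ on $Y$, as in the table.
$$\begin{array}{c|c|c|l}
n&Y&\sE&\sG\\ \hline
2\iota+1&\p^{\iota+2}&\sO(1)\oplus\sO^{\oplus\iota-1}&\text{pencil of hyperplanes}\\
2\iota+2&\p^{\iota+3}&\sO(1)\oplus\sO^{\oplus\iota-1}&\text{foliation of degree }1\\
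2\iota+2&\p^{\iota+3}&\sO(2)\oplus\sO^{\oplus\iota-1}&\text{pencil of hyperplanes}\\
2\iota+2&\p^{\iota+3}&\sO(1)^{\oplus2}\oplus\sO^{\oplus\iota-2}&\text{pencil of hyperplanes}\\
2\iota+2&Q^{\iota+3}&\sO(1)\oplus\sO^{\oplus\iota-1}&\text{pencil of hyperplane sections}
\end{array}$$
\item $\iota\ge2$, and $X$ is the blowup of $Q^{2\iota+2}$ along a smooth linear section $\Lambda$ of dimension $\iota-1$, which is a linear space or a quadric. The foliation is given by a pencil of hyperplane sections containing $\Lambda$.
\item $(n,\iota)=(6,2)$, and $(X,\sF)$ is $P(\sO^{\oplus4};a,a)$ or its blowup along a curve $\p^1\times\{pt\}\subset B\cong\p^1\times\p^3$.
\item $(n,\iota)=(4,1)$, and $(X,\sF)$ is one of the following.
\begin{enumerate}
\item A pencil of hyperplanes on $\p^4$, blown up at $\le8$ points of its base locus.
\item A pencil of hyperplane sections on $Q^4$, blown up at $\le7$ points of its base locus.
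\item $P(\sO^{\oplus2};a,a)$ or $P(\sO\oplus\sO(1);a,a)$, blown up at $\le7$ points of $B$.
\item $P(\sO^{\oplus2};a,b)$ with $a<b$, or the blowup of $P(\sO^{\oplus2};a,a+1)$ at one point of $\{t=x=0\}\setminus B$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
For $c_\sF=2$, the three solutions of $2=\dim Y+c_Z+\delta$ with $\dim Y>0$ give the three kinds of bundles in \cite{AD17}, where the foliations on them are described in more detail. The first row of (2) and cases (5a), (5b) give the blowups found there.

Cases (5c) and (5d) contain Mukai foliations that are missing from the arXiv version of \cite{AD17}. The adjunction-theoretic list used there omits fibrations with general fiber $(\p^3,\sO(2))$. One example is the blowup of $\p^1\times\p^3=P(\sO^{\oplus2};0,0)$ at a point of $B$. It has Picard number $3$, contains a $\p^3$ and maps onto $\p^1$, and no fourfold in their classification has these three properties.
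\end{rem}

The first new coindex is $3$, where Theorem~\ref{thm:main} reads as follows.

\begin{cor}
Let $\sF$ be a codimension $1$ Fano foliation of index $n-4$ on a projective manifold $X$ of dimension $n\ge6$ with $\rho(X)>1$. Either $n\le7$ and $(X,\sF)$ is as in Theorem~\ref{thm:main}(2)--(4), or it is as in Theorem~\ref{thm:main}(1) and $(\dim Y,Z,\delta)$ is one of
$$(1,\p^{n-1},2),\quad(1,Q^{n-1},1),\quad(1,\textup{del Pezzo},0),\quad(2,\p^{n-2},1),\quad(2,Q^{n-2},0),\quad(3,\p^{n-3},0).$$
In these six cases the foliation on $Z$ has coindex at most $2$, so it belongs to the known lists.
\end{cor}

Case (1) of Theorem~\ref{thm:main} is a structure statement, and it cannot be turned into a list. Every projective manifold occurs as $Y$, with any $c_Z\ge0$ and $\delta\ge1$ (Example~\ref{ex:wild}). The base is restricted, however, if the singularities are mild. This gives an analogue of Wi\'sniewski's theorem \cite{Wis90} on Fano manifolds of large index.

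\begin{thm}\label{thm:lc}
Let $\sF$ be a log canonical Fano foliation of codimension $1$ and index $\iota$ on a projective manifold $X$ of dimension $n\ge4$. If $\iota>n/2$, then $\rho(X)=1$. In Theorem~\ref{thm:main}(1), log canonicity forces $\dim Y\ge\iota-1$ and $c_Z+\delta\le2$.
\end{thm}

The bound $n/2$ is sharp, as shown by $\p^{\iota-1}\times\p^{\iota+1}$ with a pencil of hyperplanes on the second factor. We do not treat $\rho(X)>1$ when $n\ge2\iota+3$. In coindex $3$, this leaves out $n=5$.

Section~\ref{sec:prelim} contains the main tool, Lemma~\ref{lem:U}. It says that a rational curve meeting a very general leaf has degree $0$ or at least $2$ on the normal bundle of $\sF$, whether or not the curve is free. This makes the methods used for Fano manifolds available, although $X$ need not be Fano. Section~\ref{sec:one} deals with $\rho=1$ and Section~\ref{sec:main} with $\rho>1$. Section~\ref{sec:last} proves Theorem~\ref{thm:lc} and gives examples.

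\medskip
\noindent{\bf Notation and conventions.}
Varieties are complex and irreducible, $Q^n$ is a smooth quadric, and $\p(\sE)$ parametrizes rank $1$ quotients. Curves are called \emph{proportional} if their numerical classes in $X$ are. A foliation is \emph{log canonical} if, on every birational model, its discrepancies are $\ge0$ along invariant divisors and $\ge-1$ along the others.

\section{Preliminaries}\label{sec:prelim}

\subsection{Foliations}

\begin{say}\label{basics}
A codimension $1$ foliation $\sF$ on a projective manifold $X$ is given by a form $\omega\in H^0(X,\Omega^1_X\otimes N)$ whose zero set $\Sing(\sF)$ has codimension at least $2$. We write the normal bundle $N$ additively, so that $-K_X=-K_\sF+N$. Leaves are always taken in $X\setminus\Sing(\sF)$. The Bott connection shows that $N$ is numerically trivial on any projective variety contained in a leaf.

If $\omega(p)=0$ and $d\omega(p)\ne0$, then near $p$ the form $\omega$ is the pullback, under a submersion, of a form on $\mathbb C^2$ with an isolated zero \cite{Kup}.

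If $\psi$ is a dominant rational map whose general fibers are irreducible and tangent to $\sF$, then $\sF$ is a pullback $\psi^{-1}\sG$ \cite[Lemma 6.7]{AD13}. If $\psi$ is also smooth in codimension $1$, then $N=\psi^*N_\sG$.
\end{say}

\begin{say}[Multiplicities]\label{mult}
Let $\varphi:X\to X'$ be the blowup of a manifold along a submanifold $\Lambda$, with exceptional divisor $D$. Let $\sF'$, $\omega'$ and $N'$ be the induced objects on $X'$. Then $N=\varphi^*N'-\mu D$, where the \emph{multiplicity} $\mu$ is the vanishing order of $\varphi^*\omega'$ along $D$. In local coordinates one finds:
\begin{itemize}
\item $\mu=0$ if $\Lambda\not\subset\Sing(\sF')$;
\item $\mu=1$ if $\Lambda$ is a Morse point of a local first integral;
\item if $\omega'=u\,dv-\lambda v\,du$ with $\lambda\neq 0$ and $\Lambda\subset\{u=v=0\}$, then $\mu=2$ for $\lambda=1$ and $\mu=1$ otherwise.
\end{itemize}
In particular, for a pencil of hyperplane sections on $\p^n$ or $Q^n$, a center with $\mu\ge2$ lies in the base locus.
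\end{say}

The next lemma is a variant of the positivity arguments in \cite{AD13} and \cite{Dru}. A foliation is \emph{purely transcendental} if no algebraic curve through a general point is tangent to it.

\begin{lemma}\label{lem:pos}
Let $\sF=\psi^{-1}\sG$ be a Fano foliation on a projective manifold $X$, where $\psi:X\map S$ is dominant with irreducible general fibers. Suppose that $S$ is not uniruled, or that $\sG$ is purely transcendental (possibly zero). Let $G$ be the normalization of the closure of a general fiber.
\begin{enumerate}
\item The map $\psi$ is not almost holomorphic.
\item If $\sF$ is log canonical, then no nonconstant morphism from $X$ to a projective variety contracts $G$ to a point. Moreover, there is a divisor $\Delta\ge0$ such that $(G,\Delta)$ is log canonical and $K_G+\Delta\sim {K_\sF}_{|G}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a suitable smooth model of $S$ and a resolution $\nu:X'\to X$ such that $q=\psi\circ\nu$ is a morphism. We may assume that the exceptional divisor of $\nu$ has simple normal crossings and contains all divisors whose image in $S$ has codimension $\ge2$. If $\psi$ is almost holomorphic, we take $\nu$ to be an isomorphism along the general fiber $G'$ of $q$. Let $\sF'$ be the pullback of $\sF$, and $\sH'$ the foliation defined by $q$.

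A foliation whose canonical class is not pseudo-effective is tangent to a covering family of rational curves \cite{CP}. So $K_\sG$ is pseudo-effective. The formulas for pullbacks in \cite[Section 2.1]{AD19} give
\begin{equation}\label{eq:FH}
K_{\sF'}-K_{\sH'}\sim q^*K_\sG+R,\qquad R\text{ vertical},\quad \nu_*R\ge0.
\end{equation}
For a $\mathbb Q$-divisor $P$ on $X'$, put $e(P):=\nu^*\nu_*P-P$. This exceptional divisor depends linearly on the $\mathbb Q$-linear equivalence class of $P$. Let $\Delta':=e(K_{\sF'})$, and let $\Delta^+$ be its horizontal positive part. Then $\Delta^+$ is zero if $\psi$ is almost holomorphic, and reduced if $\sF$ is log canonical.

Suppose that (1) or the first assertion of (2) fails. Then some effective divisor $D\ne0$ on $X$ is disjoint from $\nu(G')$. For small $\varepsilon>0$, take a general effective $A\sim_{\mathbb Q}-K_\sF-\varepsilon D$ with small coefficients. The pair $\big(G',(\Delta^++\nu^*A)_{|G'}\big)$ is log canonical, and its log canonical class is that of $(\Delta^+-\Delta')_{|G'}\ge0$. By \cite[Proposition 4.1]{Dru}, these two properties of the general fiber imply that $K_{\sH'}+\Delta^++\nu^*A$ is pseudo-effective. Pushing forward and using \eqref{eq:FH}, we find that $K_\sF+A\sim_{\mathbb Q}-\varepsilon D$ is pseudo-effective. This is absurd.

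Finally, let $\Delta$ be the pushforward of $\Delta'_{|G'}$ to $G$. We have $K_{G'}+\Delta'_{|G'}\sim(\nu^*K_\sF)_{|G'}$, and $\Delta'$ has coefficients at most $1$. It remains to see that $\Delta\ge0$. The pushforward of $e(K_{\sH'})_{|G'}$ is the boundary of the log leaf of $\psi$, which is effective \cite[Definition 3.4]{AD13}. Also $e(P)_{|G'}\ge0$ whenever $P$ is vertical and $\nu_*P\ge0$. Add a small ample class to $K_\sG$ in \eqref{eq:FH} and let it tend to $0$. This gives $e(K_{\sF'}-K_{\sH'})_{|G'}\ge0$.
\end{proof}

\subsection{Rational curves and extremal rays}

Let $X$ be an $n$-dimensional projective manifold with an ample divisor $L$. A \emph{family} $W$ is an irreducible component of $\operatorname{RatCurves}^n(X)$, and we also write $W$ for the class of its members. We denote by $\Loc(W)$ the closure of the union of its members, and by $\epsilon(W)$ the codimension of $\Loc(W)$. The family is \emph{covering} if $\epsilon(W)=0$. Its members through $y$ form $W_y$, and its members meeting a closed set $F$ sweep out $\Loc(W)_F$. A covering family is \emph{minimal} if $W_x$ is proper for general $x$. \emph{Lines} and \emph{conics} are rational curves of $L$-degree $1$ and $2$. Families of lines are proper.

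\begin{say}[{\cite[II.1.2, II.4.21, IV.2.6]{Kol}}]\label{point}
One has $\dim W\ge-K_X\cdot W+n-3$. Suppose that $W_y$ is nonempty and proper, and let $F$ be a component of $\Loc(W_y)$. Then all curves in $F$ are proportional to $W$, and
$$\dim F\ge-K_X\cdot W-1+\epsilon(W).$$
\end{say}

\begin{say}[{\cite[Section 5]{ACO}, \cite[Lemma 3.2]{Occ}}]\label{locus}
Let $V$ be a proper family and $F\subset\Loc(V)$ a closed subvariety. Every curve in $\Loc(V)_F$ is numerically $\Gamma+bV$, with $\Gamma$ an effective $\mathbb Q$-cycle on $F$ and $b\in\mathbb Q$. If no curve in $F$ is proportional to $V$, then only finitely many members of $V$ join $F$ to a given point outside $F$. By \ref{point}, some component $T\supset F$ of $\Loc(V)_F$ then satisfies
$$\dim T\ge\dim F-K_X\cdot V-1+\epsilon(V).$$
\end{say}

\begin{say}[{\cite[IV.3.13, IV.4.16]{Kol}}]\label{quotient}
Given finitely many proper families of connected rational $1$-cycles, call two points equivalent if a chain of such cycles joins them. The general equivalence classes are the fibers of a proper morphism defined on an open subset of $X$. If there is a single class, the components of the cycles span $N_1(X)$.
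\end{say}

\begin{say}[\cite{CMSB}]\label{cmsb}
A minimal covering family satisfies $-K_X\cdot W\le n+1$, with equality only for the usual lines in $X\cong\p^n$.
\end{say}

\begin{say}\label{rays}
Let $R$ be a $K_X$-negative extremal ray, of length $l(R)\le n+1$. A component $F$ of a nontrivial fiber of its contraction satisfies $\dim F+\dim\operatorname{Exc}(R)\ge n+l(R)-1$ \cite{Wis91}. If the contraction is divisorial and all nontrivial fibers have dimension $l(R)$, it is the blowup of a manifold along a submanifold of codimension $l(R)+1$ \cite[Theorem 5.1]{AO02}.
\end{say}

\begin{say}[{\cite[Lemma 2.12]{Fujita}}]\label{fujita}
Let $X\to Y$ be an equidimensional morphism onto a normal variety. If its general fiber, polarized by an ample divisor of $X$, is $(\p^r,\sO(1))$, then $Y$ is smooth and $X$ is the projectivization of a vector bundle on $Y$. By Tsen's theorem, this applies if $Y$ is a curve, $\rho(X)=2$ and the general fiber is $\p^r$.
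\end{say}

\begin{say}\label{fibration}
Suppose that $X$ contains uncountably many prime divisors $T$ with $T_{|T}\equiv0$. Then uncountably many of them are algebraically equivalent, hence pairwise disjoint. They are fibers of a morphism onto a smooth curve.
\end{say}

\subsection{The normal bundle on rational curves}

In this subsection $\sF$ is a codimension $1$ Fano foliation on $X$. For free curves the dichotomy below is standard (compare \cite{LPT20}). We need it for all rational curves.

\begin{lemma}\label{lem:U}
There is a set $U$, the complement in $X\setminus\Sing(\sF)$ of countably many leaves, with the following properties.
\begin{enumerate}
\item Let $C$ be a rational curve meeting $U$. Then either $N\cdot C\ge2$, or $N\cdot C=0$ and $C$ lies in a leaf.
\item No leaf in $U$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f:\p^1\to X$ has $\deg f^*N\le1$, then $\omega$ pulls back to zero on $\p^1$. If $f(\p^1)$ also misses $\Sing(\sF)$, then it lies in a leaf and $\deg f^*N=0$. Consider the morphisms with $\deg f^*N\le1$ whose image meets $\Sing(\sF)$ without being contained in it. They are parametrized by countably many smooth varieties $T$. We claim that $ev^*\omega=0$ for each evaluation map $ev:T\times\p^1\to X$. Granting this, the connected set $ev^{-1}(X\setminus\Sing(\sF))$ maps into one leaf, and removing these leaves gives (1).

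Suppose that the claim fails. Replace $T$ by a small general disc with coordinate $s$. Then $ev^*\omega=h\,ds$, where $h$ is a section of $ev^*N$ that vanishes identically on no fiber. On each fiber, $h$ has degree at most $1$ and vanishes at the points mapped to $\Sing(\sF)$. So its zero divisor is a reduced section $\sigma$ of $T\times\p^1\to T$, and $ev(\sigma)\subset\Sing(\sF)$. In a local trivialization of $N$ we get $ev^*d\omega=dh\wedge ds\ne0$ along $\sigma$. By \ref{basics}, locally $\omega=p^*\eta$, where $p$ maps to $\mathbb C^2$ and $\eta$ has an isolated zero. Then $p\circ ev$ contracts $\sigma$, so $ev^*d\omega=(p\circ ev)^*d\eta$ vanishes along $\sigma$. This is a contradiction.

If there were uncountably many compact leaves, $\sF$ would be defined by a morphism onto a curve, by \ref{fibration}. This contradicts Lemma~\ref{lem:pos}(1). So we may remove the compact leaves as well.
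\end{proof}

The complement of $U$ has measure zero. From now on, a \emph{very general point} is a point of $U$ outside countably many proper subvarieties.

\begin{lemma}\label{lem:exist}
Through a very general point there is a rational curve $C$ with $N\cdot C\ge2$. Among the rational curves that meet $U$ and have positive $N$-degree, take one of least $L$-degree, and let $W$ be a family containing it. Then $W_y$ is proper for all $y\in U$.
\end{lemma}

\begin{proof}
The maximal rationally connected fibration of $X$ is almost holomorphic, and its base is not uniruled. By Lemma~\ref{lem:pos}(1), its general fiber is not tangent to $\sF$. So some rational curve through a very general point does not lie in a leaf, and Lemma~\ref{lem:U} applies.

Consider a limit of members of $W_y$. Its components of $N$-degree zero that meet $U$ lie in $U$. The cycle is connected and has positive $N$-degree, so some component meeting $U$ has nonzero $N$-degree. That degree is positive by Lemma~\ref{lem:U}. By minimality, the cycle is reduced and irreducible.
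\end{proof}

The following is the usual construction of horizontal families (see \cite{ACO}).

\begin{lemma}\label{lem:hor}
Let $G$ be the class of a very general point for an equivalence relation as in \ref{quotient}, and suppose that $G$ lies in a leaf. Among the rational curves that meet $G$ and are not contained in it, let $C$ have least $L$-degree. Let $W$ be a family containing $C$, and let $y\in C\cap G$. Then $W_y$ is proper, and each component $F$ of $\Loc(W_y)$ satisfies
\begin{equation}\label{eq:hor}
-K_X\cdot W-1+\epsilon(W)\le\dim F\le n-\dim G.
\end{equation}
\end{lemma}

\begin{proof}
Such a curve exists by Lemma~\ref{lem:exist}. Pulling back a suitable hypersurface from the quotient gives an effective divisor $D$ on $X$ with $D\cap G=\emptyset$ and $D\cdot C>0$. So $G$ supports no nonzero effective cycle proportional to $C$. A limit of members of $W_y$ therefore has a component that meets $G$ and is not contained in it. By minimality the limit is reduced and irreducible. Now \ref{point} gives the first inequality. The second holds because $F\cap G$ is finite and nonempty.
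\end{proof}

\section{Codimension $1$ Fano foliations on manifolds with $\rho=1$}\label{sec:one}

\subsection{A criterion for pencils}

\begin{prop}\label{prop:pencil}
Let $\sF$ be a codimension $1$ Fano foliation on an $n$-dimensional Fano manifold $X$ with $\rho(X)=1$. Let $W$ be a minimal covering family with $N\cdot W=2$ and $-K_X\cdot W>n/2+1$. Then $\sO_X(1)\cdot W=1$, and $\sF$ is given by a pencil in $|\sO_X(1)|$. In particular, $X\cong Q^n$ if $-K_X\cdot W=n$.
\end{prop}

\begin{proof}
Let $\sH\subset\sF$ be the largest term of the Harder--Narasimhan filtration whose minimal slope is positive. Then $\deg\sH\ge\deg\sF$. By \cite{CP} (see \cite[Section 2.3]{AD19}), $\sH$ is the foliation defined by a dominant map $\psi:X\map S$ with irreducible general fibers. We first show that $q:=\dim S$ equals $1$.

A general member $\ell$ of $W$ avoids the singular loci of $\sF$ and $\sH$, and is not tangent to $\sF$. On its normalization, $T_X/\sH$ is nef of degree at most $2$ and receives a nonzero map from $T_\ell$. So it is $T_\ell\oplus\sO^{\oplus q-1}$. A first order deformation of $\ell$ with zero image in $H^0(\sO^{\oplus q-1})$ does not move the curve $\psi(\ell)$. Hence $\ell\mapsto\psi(\ell)$ defines a dominant rational map $\chi:W\map M$ onto a subvariety of $\operatorname{Chow}(S)$ of dimension at most $q-1$. The incidence variety $I\subset M\times S$ is then finite over a dense open set $S^\circ\subset S$.

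Let $\mathcal U$ be the universal curve over the free members of $W$. It is smooth, and so is $ev:\mathcal U\to X$. By normality, the map $(\chi,\psi\circ ev):\mathcal U\map I$ is regular wherever $\psi\circ ev$ is defined with value in $S^\circ$. So, for general $x$, the map $\chi$ is regular at every point of $W_x$. It takes a constant value $\Gamma_i$ on each component $W_i$ of the smooth projective normalization of $W_x$.

We claim that $\Gamma_1=\Gamma_2$ for any two components. Let $\mathcal U_1\to W_1$ be the universal $\p^1$-bundle, and $\sigma$ its section contracted to $x$. For general $s\in\Gamma_1$, the closure $D\subset\mathcal U_1$ of $(\psi\circ ev)^{-1}(s)$ is a nonzero divisor disjoint from $\sigma$. So $D$ is numerically a positive multiple of $ev^*\sO_X(1)$, and $ev(D)$ meets every curve in $\Loc(W_1)$. Both $\Loc(W_1)$ and $\Loc(W_2)$ contain $x$ and have dimension $>n/2$, so they have a curve in common. Therefore some member $\ell_2$ of $W_2$ meets the closure of $\psi^{-1}(s)$. Since $ev:\mathcal U\to X$ is open, $\ell_2$ is a limit of members $\ell$ of $W$ that meet $\psi^{-1}(s)$ itself. These satisfy $s\in\chi(\ell)$. As $\chi$ is regular at $\ell_2$, we get $s\in\Gamma_2$. This proves the claim.

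We obtain a rational map $X\map M$, $x\mapsto\Gamma_1$, which is constant on a general member of $W$. Such a member avoids the indeterminacy locus, and $\rho(X)=1$, so the map is constant. Hence $q=1$, $\sH=\sF$ and $S\cong\p^1$.

We conclude as in \cite[Proposition 3.5]{LPT13}. Let $D$ and $D'$ be distinct components of members of the pencil $\psi$, and let $g$ be a rational function with divisor $aD-a'D'$, where $a,a'>0$. Since $D$ and $D'$ are invariant, $dg/g$ defines a section of $\sF^*$. This section vanishes, because $\sF$ has positive minimal slope. So $g$ is a function of $\psi$, and $D$ and $D'$ lie in different members. Thus every member has irreducible support.

At most two members are multiple. Otherwise a Galois cover of $\p^1$, branched at three points with the corresponding orders, would induce a nontrivial connected cover of $X$ that is \'etale in codimension $1$. This is impossible since $X$ is simply connected. Place the multiple members over $0$ and $\infty$. Then $d\psi/\psi$ has no divisorial zeros, and has simple poles along two prime divisors $D_0$ and $D_\infty$. So $N\sim D_0+D_\infty$, and $D_0\cdot W=D_\infty\cdot W=1$. It follows that $D_0$ and $D_\infty$ belong to $|\sO_X(1)|$ and span the pencil. The last assertion follows from the Kobayashi--Ochiai theorem.
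\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

By Lemma~\ref{lem:exist}, $X$ is Fano and $N\cong\sO_X(d)$ with $d=\iota_X-\iota\ge1$. Let $W$ be a covering family of least degree $e=\sO_X(1)\cdot W$. It is minimal.

Suppose that $d=1$. Then $e\ge2$ by Lemma~\ref{lem:U}, so $X\not\cong\p^n$. By \ref{cmsb}, $(\iota+1)e\le n\le3\iota+2$. Hence $e=2$ and $-K_X\cdot W=2\iota+2>n/2+1$. Proposition~\ref{prop:pencil} gives $e=1$, a contradiction. So $d\ge2$.

If $d=2$ and $n\le2\iota+1$, then $(\iota+2)e\le n+1$ forces $e=1$, and Proposition~\ref{prop:pencil} applies. \qed

\section{Codimension $1$ Fano foliations on manifolds with $\rho>1$}\label{sec:main}

\begin{assumptions}\label{ass}
Throughout this section, $\sF$ is a codimension $1$ foliation on an $n$-dimensional projective manifold $X$, and $-K_\sF\sim\iota L$ with $L$ ample and $4\le n\le2\iota+2$. Thus $-K_X\sim\iota L+N$. Unless stated, we assume neither that $\iota$ is the index nor that $\rho(X)>1$.
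\end{assumptions}

By Lemma~\ref{lem:U}, either some covering family of lines has $N$-degree at least $2$, or
\begin{equation}\label{T}\tag{T}
\text{every covering family of lines has $N$-degree $0$.}
\end{equation}
Condition \eqref{T} includes the case where lines do not cover $X$.

\subsection{Lines transverse to the foliation}

The extremality argument here is that of Beltrametti, Sommese and Wi\'sniewski \cite{BSW}.

\begin{prop}\label{prop:transverse}
If $\rho(X)>1$ and \eqref{T} fails, then $(X,\sF)$ is as in Theorem~\ref{thm:main}(1).
\end{prop}

\begin{proof}
Let $V$ be a covering family of lines with $N\cdot V=2+\delta\ge2$, and set $\tau:=-K_X\cdot V=\iota+2+\delta$. Then $2\tau-2\ge n$. Since $K_X+\tau L$ is not ample, it is nonpositive on some extremal ray $R$. Suppose that $V\notin R$. A nontrivial fiber of the contraction of $R$ has a component $F$ of dimension at least $\tau-1$, so $X=\Loc(V)_F$ by \ref{locus}. Thus $\NE(X)\subset R+\mathbb RV$. So $V$ spans an extremal ray in all cases. Let $\pi:X\to Y$ be its contraction.

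A general fiber $Z$ satisfies $-K_Z\sim\tau L_{|Z}$ and $\dim Z\le n-1<2\tau-2$. A Fano manifold of index greater than $\dim Z/2+1$ has Picard number $1$ \cite{Wis90}. As $Z$ contains lines, $L_{|Z}$ generates $\Pic(Z)$. A general member of $V$ avoids $\Sing(\sF)$ and is not tangent to $\sF$. So $\sF$ induces a codimension $1$ foliation on $Z$, whose normal bundle has degree between $2$ and $2+\delta$. For $\delta=0$, apply Theorem~\ref{thm:one}.
\end{proof}

\subsection{Projective space bundles tangent to the foliation}

\begin{prop}\label{prop:bundle}
Suppose that \eqref{T} holds and that there is a covering family of lines $V$. Suppose that $X$ contains a subvariety $F$ of dimension at least $n-\iota+1$ whose curves are all proportional and have positive $N$-degree. Then $(X,\sF)$ is as in Theorem~\ref{thm:main}(2).
\end{prop}

\begin{proof}
We have $\iota=-K_X\cdot V\ge2$. By \ref{locus}, $X=\Loc(V)_F$, $\rho(X)=2$ and $N$ is nef. So $X$ is Fano and $V$ spans an extremal ray. Its contraction $\pi:X\to Y$ is finite on $F$. Each point of $X$ is joined to $F$ by a member of $V$, so each component of each fiber meets $F$. Hence all fibers have dimension at most $\iota-1$, and equality holds by \ref{rays}. The general fiber is $(\p^{\iota-1},\sO(1))$. By \ref{fujita}, $Y$ is smooth and $X=\p(\sE_1)$, where $\sE_1=\pi_*\sO_X(L)$ is ample of rank $\iota$. The manifold $Y$ is Fano with $\rho(Y)=1$ and $\dim Y\le\iota+3$. Moreover $\sF=\pi^{-1}\sG$ with $-K_\sG=c_1(\sE_1)$.

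Let $\ell$ be a general member of a minimal covering family on $Y$. Then $N_\sG\cdot\ell\ge2$. Also $c_1(\sE_1)\cdot\ell\ge\iota+1$, for otherwise $\sE_1$ would restrict to $\sO(1)^{\oplus\iota}$, and the minimal sections over $\ell$ would contradict \eqref{T}. So $-K_Y\cdot\ell\ge\iota+3\ge\dim Y$. By \ref{cmsb} and Proposition~\ref{prop:pencil}, the triple $(Y,c_1(\sE_1),c_1(N_\sG))$ is one of
$$(\p^{\iota+2},\iota+1,2),\quad(\p^{\iota+3},\iota+1,3),\quad(\p^{\iota+3},\iota+2,2),\quad(Q^{\iota+3},\iota+1,2),$$
and $\sG$ is as in the table.

Let $H$ be the pullback of $\sO_Y(1)$. Let $W$ be a family of least degree in the second extremal ray of $X$. It is proper, and \ref{point} gives
$$\iota L\cdot W+N\cdot W-1+\epsilon(W)\le\dim Y\le\iota+3.$$
If $H\cdot W\ge2$, then $N\cdot W\ge4$ and $W$ is a covering family of lines, contrary to \eqref{T}. So $H\cdot W=1$, and $L-H$ is nef. Thus $\sE:=\sE_1(-1)$ is nef, of rank less than $\dim Y$. By \cite{PSW} (see also \cite{Ohno}), a nef bundle of rank less than $m$ splits into line bundles if it has $c_1\le2$ on $\p^m$, $m\ge4$, or $c_1\le1$ on $Q^m$, $m\ge5$. This gives the table.
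\end{proof}

\subsection{Fibrations over curves}

\begin{say}[Relative pencils]\label{relative}
Let $X'=\p_C(\sE)$ be a $\p^{n-1}$-bundle over a smooth curve, with tautological class $\xi$ and fiber $\Phi$. Let $\sF'$ be a codimension $1$ foliation whose normal bundle restricts to $\sO(2)$ on $\Phi$. It induces a pencil of hyperplanes on the general fiber. As in \cite[Section 4.2]{AD17}, these pencils define an exact sequence of vector bundles
$$0\to\sK\to\sE\to\sV\to0,\qquad\operatorname{rank}\sK=2,$$
and $\sF'$ is the pullback of a foliation $\sG$ on $\p(\sK)$ under the relative linear projection. The bundle $N_\sG$ has degree $2$ on the rulings, so $\sG$ is the pullback of an invertible subsheaf of $T_C$. If $m$ is the degree of that subsheaf, then
\begin{equation}\label{eq:rel}
-K_{\sF'}\equiv(n-2)\xi+(m-\deg\sV)\Phi.
\end{equation}
Suppose that $m>0$. Then $C\cong\p^1$ and $m\le2$. By the lemma on ruled surfaces in \cite[Section 4.4]{AD17}, there is a splitting $\sK=\sO(a)\oplus\sO(b)$ for which $\sG$ is the pencil $\langle x,t^{b-a}y\rangle$. Here $a=b$ if $m=2$, and $a<b$ if $m=1$.
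\end{say}

\begin{prop}\label{prop:veronese}
Suppose that $n=2\iota+2$, and that $f:X\to C$ is a morphism onto a smooth curve whose general fiber, polarized by $L$, is $(\p^{n-1},\sO(2))$. Then $(X,\sF)$ is as in Theorem~\ref{thm:main}(4), (5c) or (5d).
\end{prop}

\begin{proof}
Let $\gamma$ be the class of a usual line in a general fiber. We have $L\cdot\gamma=N\cdot\gamma=2$ and $-K_X\cdot\gamma=n$. By specialization, any two points of any fiber lie on a connected rational cycle of class $\gamma$ in that fiber.

\smallskip
\noindent{\bf Step 1:} Each fiber has at most two components.

Let $X_1,\dots,X_r$ be the components of a reducible fiber. For $i\ne j$, very general points of $X_i$ and $X_j$ are joined by a cycle $\ell_{ij}+\ell_{ji}$, where $\ell_{ij}\subset X_i$ and $\ell_{ji}\subset X_j$ are lines. Since $X_k\cdot\gamma=0$ for all $k$, we get
$$X_j\cdot\ell_{ij}>0,\qquad X_i\cdot\ell_{ij}<0,\qquad X_k\cdot\ell_{ij}=0\quad(k\ne i,j).$$
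So a family $W_{ij}$ containing $\ell_{ij}$ has locus $X_i$. Set $d_{ij}:=-K_X\cdot\ell_{ij}$, so that $d_{ij}+d_{ji}=n$. By \ref{point}, the members of $W_{ij}$ through any point of $X_i$ sweep out a set of dimension at least $d_{ij}$. In particular $1\le d_{ij}\le n-1$. For distinct $i,j,k$, the classes $\ell_{ij}$ and $\ell_{ik}$ are not proportional. Comparing their loci through a smooth point of $X_i$ gives $d_{ij}+d_{ik}\le n-1$. If $r\ge3$, three such inequalities add up to $3n\le3(n-1)$. So $r=2$.

\smallskip
\noindent{\bf Step 2:} $X$ is a blowup of a $\p^{n-1}$-bundle.

Number the components so that $d:=d_{21}\ge n/2=\iota+1$. The locus of the members of $W_{21}$ through a point meets $X_1$ in a set of dimension at least $d-1$. By \ref{locus}, the members of $W_{12}$ meeting this set cover $X_1$. So every curve in $X_1$ has class $\alpha\ell_{21}+\beta\ell_{12}$ with $\alpha\ge0$. By symmetry, $\beta\ge0$ for curves in $X_2$. A curve in $X_1$ that is not in $X_2$ has nonnegative intersection with $X_2$, so $\beta\ge\alpha$. Together with the symmetric statement, this shows that all curves in the fiber have $\alpha,\beta\ge0$.

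Hence $\ell_{21}$ spans a $K_X$-negative extremal ray over $C$, with exceptional locus $X_2$. Each component of a nontrivial fiber of its contraction meets $X_1$, so it has dimension at most $n-d_{12}=d$. By \ref{rays}, the contraction is a smooth blowup.

Doing this in each reducible fiber, we get $\varphi:X\to X'$, where $X'=\p_C(\sE)$ by \ref{fujita}. The centers lie in distinct fibers. Each center $\Lambda$ has multiplicity $\mu=N\cdot\ell_{21}=d-\iota$, and so
\begin{equation}\label{eq:center}
\mu\ge1,\qquad\dim\Lambda=\iota+1-\mu.
\end{equation}
Write $L=\varphi^*L'-\sum D_i$, where the $D_i$ are the exceptional divisors. Then $-K_{\sF'}\sim\iota L'$. For small $\varepsilon>0$, the class $L'-\varepsilon\Phi$ is positive on vertical curves, and also on horizontal curves, as one sees from their strict transforms. So $L'$ is ample.

\smallskip
\noindent{\bf Step 3:} The bundle and the centers.

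We use the notation of \ref{relative}. The top self-intersection of \eqref{eq:rel} on $B=\p(\sV)$ is $(n-2)^{n-2}m$. So $m>0$ and $C\cong\p^1$. Twist $\sE$ so that the smallest summand of $\sV$ is $\sO$. A minimal section $\sigma$ of $B$ has $\iota L'\cdot\sigma=m-\deg\sV$. Therefore
$$(\iota,m,\deg\sV)\in\{(2,2,0),\ (1,2,0),\ (1,2,1),\ (1,1,0)\}.$$
Ampleness of \eqref{eq:rel} now implies that $\sE$ is nef. If $\sV$ is trivial, it is a direct summand of $\sE$, and $a\ge0$. If $\deg\sV=1$, then $2a+1=\deg\sE\ge0$, so $a\ge0$ and $\operatorname{Ext}^1(\sV,\sK)=0$. Thus $(X',\sF')=P(\sV;a,b)$.

By \eqref{eq:center} and \ref{mult}, all centers lie in $\Sing(\sF')$. For $m=2$ this set is $B$, where $\omega'=x\,dy-y\,dx$. For the first and last triples, $B$ is covered by sections of $L'$-degree $1$. No center can then meet $B$, since $L$ is ample. So the first triple gives $X=X'$, which is case (4).

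For the two middle triples, $\mu=2$ and the centers are points of $B$. There are at most $7$ of them, since $(L')^2\cdot B=8$. This is case (5c).

For the last triple, $\omega'=t(x\,dy-y\,dx)+(b-a)xy\,dt$ near the fiber $t=0$. The set $\Sing(\sF')\setminus B$ consists of the two affine planes $\{t=x=0\}\setminus B$ and $\{t=y=0\}\setminus B$. So there is at most one center, it is a point, and $\mu=2$. By \ref{mult}, it lies in the first plane and $b-a=1$. This is case (5d).
\end{proof}

\subsection{The quotient by lines tangent to the foliation}

\begin{prop}\label{prop:exit}
Suppose that \eqref{T} holds and $\iota\ge2$. Let $G$ be the class of a very general point $x$ for the equivalence relation generated by all lines of $N$-degree $0$. Let $W$ be as in Lemma~\ref{lem:hor}. Then $N\cdot W\ge2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:U}, $G$ lies in a leaf, so Lemma~\ref{lem:hor} applies. Call a projective variety \emph{large} if it has dimension at least $\iota+1$ and lies in a leaf contained in $U$. Let $U'$ be the union of all large varieties. Let $\mathcal R$ be the proper family of all connected rational $1$-cycles of $L$-degree at most $2$ and $N$-degree $0$.

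\smallskip
\noindent{\bf Claim.} A cycle from $\mathcal R$ that meets $U'$ is contained in $U'$.

Let $A$ be large and $p\in A$. Every line through $p$ has $N$-degree $0$. Otherwise its $N$-degree is at least $2$, and by \eqref{T} and \ref{point} its deformations through $p$ sweep out a variety of dimension at least $\iota+2$. That variety would meet $A$ in a curve, which is impossible since $N_{|A}\equiv0$.

Let $\ell$ be a line through $p$, and $p'\in\ell\setminus A$. Consider triples consisting of a deformation of $\ell$ and two marked points, the first of which maps to $A$. Take a component of this proper space through $(\ell,p,p')$. By \ref{point}, its dimension is at least
$$(\iota+n-3)+2-(n-\dim A)\ge2\iota.$$
The second point sweeps out a projective variety $A'\ni p'$ in the leaf containing $A$. If $A'$ is not large, the fiber over $p'$ has dimension at least $\iota$. A line through $p'$ meets $A$ in a finite set, so the lines in this fiber form a family of dimension at least $\iota$. They sweep out a large variety. In both cases $p'\in U'$. This proves the claim for lines, and hence for cycles made of two lines.

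Now let $\Gamma$ be a conic of $N$-degree $0$ through $p$, and $p'\in\Gamma\setminus\{p\}$. Its deformations through $p$ have dimension at least $2\iota-2\ge\iota$. Take the closure of a component in the Chow variety. All its cycles lie in the leaf through $p$, by what we have just proved. If they sweep out a large variety, then $p'\in U'$. If not, infinitely many of them pass through $p$ and $p'$. By bend-and-break one of these is made of lines, and again $p'\in U'$. The claim follows.

\smallskip
Suppose that $N\cdot W=0$, and let $F$ be as in \eqref{eq:hor}. Then $F$ lies in a leaf, so $\dim F\le n-2\le2\iota$ by Lemma~\ref{lem:U}(2). By the choice of $G$ we have $L\cdot W\ge2$. So \eqref{eq:hor} gives $L\cdot W=2$ and $\dim F\ge2\iota-1\ge\iota+1$. Thus $F$ is large.

The class $G_1$ of $x$ for the relation generated by $\mathcal R$ contains $F$. By the claim and its proof, $G_1$ lies in a leaf. Lemma~\ref{lem:hor} applied to $G_1$ gives a family $W_1$ with
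$$\iota L\cdot W_1+N\cdot W_1-1+\epsilon(W_1)\le n-(2\iota-1)\le3.$$
Hence $L\cdot W_1\le2$. Since $G_1$ is an equivalence class for $\mathcal R$, we have $N\cdot W_1\ne0$, and so $N\cdot W_1\ge2$. But then $W_1$ is a covering family of lines, contrary to \eqref{T}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:transverse}, we may assume \eqref{T}.

\medskip
\noindent{\bf Step 1:} The case where lines do not cover $X$.

By adjunction theory \cite[Sections 7.2 and 7.3]{BS}, there is a blowup $\varphi:X\to X'$ of a finite, possibly empty, set of points on a manifold $X'$ such that $L=\varphi^*L'-\sum D_i$, where $L'$ and $K_{X'}+(n-1)L'$ are ample. The triple $(X',\sF',L')$ satisfies Assumptions~\ref{ass} and is not covered by lines. Every line on $X'$ has anticanonical degree at most $n-2$.

There is a minimal covering family $W$ on $X'$ with $N'\cdot W\ge2$ and $L'\cdot W\ge2$. For $\iota\ge2$ this is Proposition~\ref{prop:exit}, where $G$ is now a point. For $\iota=1$ we have $n=4$, and we take $W$ from Lemma~\ref{lem:exist}. Lines on $X'$ have $N'$-degree at most $1$, so $L'\cdot W\ge2$. Then \ref{point} gives $3+\epsilon(W)\le4-\epsilon(W)$, so $W$ is covering, and it is minimal.

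Thus $-K_{X'}\cdot W\ge2\iota+2\ge n$. Suppose first that $-K_{X'}\cdot W=n+1$. Then $X'\cong\p^n$, and $X\ne X'$ since $\rho(X)>1$. The strict transforms of the members of $W$ through a blown up point cover $X$, so $L'\cdot W\ge3$. This forces $\iota=1$, $n=4$, $L'\cdot W=3$ and $N'\cdot W=2$. So $\sF'$ is a pencil of hyperplanes. Each point has multiplicity $n-1-\iota=2$ and lies on the base plane. There are at most $8$ points, since $L'$ has degree $9$ on that plane. This is case (5a).

Otherwise $n=2\iota+2=-K_{X'}\cdot W$ and $L'\cdot W=N'\cdot W=2$. As in \cite{CD}, consider a component $P$ of $\Loc(W_x)$, for $x$ very general. It is a divisor whose curves are proportional to $W$, and $P\cdot W\ge0$. If $P\cdot W=0$ for all such $x$, then \ref{fibration} and \ref{cmsb} give a morphism from $X'$ onto a curve with general fiber $(\p^{n-1},\sO(2))$. Proposition~\ref{prop:veronese} then applies to $X$.

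So suppose that $P\cdot W>0$. Let $\ell_1+\ell_2$ be a limit of members of $W$, with $P\cdot\ell_2>0$. Assume that $\ell_2$ is not proportional to $W$. The deformations of $\ell_2$ through a point sweep out a set whose components meet $P$ in nonempty finite sets, so they are curves. By \ref{point}, $-K_{X'}\cdot\ell_2\le1$. Then $-K_{X'}\cdot\ell_1\ge n-1$, which we have excluded. So all components of all limits are proportional to $W$. Every point lies on a member or a limit of members of $W$, and these all meet $P$. By \ref{quotient}, $\rho(X')=1$.

By Proposition~\ref{prop:pencil}, $\sF'$ is a pencil of hyperplane sections on $X'\cong Q^n$. Again $X\ne X'$, and each point has multiplicity $n-1-\iota=\iota+1$. A general plane section through such a point is not tangent to $\sF'$, and its strict transform has $N$-degree $3-\iota$. By Lemma~\ref{lem:U}, $\iota=1$. The points lie on the base surface, on which $L'$ has degree $8$, so there are at most $7$ of them. This is case (5b).

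\medskip
\noindent{\bf Step 2:} If lines cover $X$, we reduce to a smooth blowup.

Now $\iota\ge2$. By Proposition~\ref{prop:bundle} we may assume the following.
\begin{itemize}
\item[$(*)$] A subvariety of $X$ whose curves are all proportional and of positive $N$-degree has dimension at most $n-\iota\le\iota+2$.
\end{itemize}
Let $G$ and $W$ be as in Proposition~\ref{prop:exit}. By \eqref{eq:hor}, \eqref{T} and $(*)$,
$$n=2\iota+2,\quad L\cdot W=1,\quad N\cdot W=2,\quad\epsilon(W)=1,\quad\dim G\le\iota.$$
The manifold $G$ has positive dimension and $-K_G\equiv\iota L_{|G}$, so it is $\p^{\iota-1}$ or $Q^\iota$. The divisor $E:=\Loc(W)$ meets $G$ and does not contain it. So there is a covering family of lines $V$ with $E\cdot V>0$.

\smallskip
\noindent{\bf Claim.} There is a morphism $f:X\to C$ with connected fibers, onto a point or a smooth curve, which contracts $V$ and $W$, and such that every contracted curve has class $\alpha W+\beta V$ with $\alpha\ge0$.

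For $y\in E$, take a component $F$ of $\Loc(W_y)$. By \ref{locus}, some component $T\supset F$ of $\Loc(V)_F$ has dimension at least $(\iota+2)+(\iota-1)=n-1$, and its curves have the required form. If $T=X$ we are done. If $T$ is a divisor with $T\cdot V>0$, then $X=\Loc(V)_T$, and we are done by \ref{locus}.

Suppose that $T\cdot V=0$. Then $T\ne E$, so $T\cdot W\ge0$. If $T\cdot W>0$, every point of $X$ is joined to $E$ by a member of $V$, and every point of $E$ is joined to $T$ by a member of $W$. So $\rho(X)=2$, and $T$ is numerically a positive multiple of $N$. As $T_{|T}$ is nef, so is $N$, and we are done.

In the remaining case $T\cdot V=T\cdot W=0$ for all choices, so $T_{|T}\equiv0$. These divisors cover $E$ and differ from it, so there are uncountably many. By \ref{fibration} they define $f:X\to C$, which contracts $V$ and $W$. Since $E\cdot V>0$, the divisor $E$ meets every fiber. So every fiber contains some $T$. Its support equals $T$, because it is connected and $T_{|T}\equiv0$. This proves the claim.

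\smallskip
It follows that $-K_X$ is $f$-ample, and that $\NE(X/C)$ is spanned by $V$ and a second ray $R$. As $W$ lies in this cone, $N-2L$ is nonnegative on $R$. So a rational curve in $R$ of anticanonical degree at most $n+1=2\iota+3$ is a line, and $l(R)\ge\iota+2$. By \eqref{T}, the contraction $\varphi:X\to X'$ of $R$ is birational. By \ref{rays} and $(*)$, it is divisorial, and its nontrivial fibers have dimension $l(R)=\iota+2$. Thus $\varphi$ is the blowup of a manifold along a connected submanifold $\Lambda$ of dimension $\iota-1$. If $D$ is the exceptional divisor, then
$$L=\varphi^*L'-D,\qquad N=\varphi^*N'-2D.$$
The morphism $X'\to C$ has relative Picard number $1$. The divisor $D$ dominates $C$ and is negative on $R$, so $D\cdot V>0$. Hence $L'$ and $N'$ are relatively ample.

Let $\ell$ be a general member of a minimal covering family of a general fiber of $X'\to C$. It misses $\Lambda$. Lemma~\ref{lem:U} and \eqref{T} give
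\begin{equation}\label{eq:ell}
N'\cdot\ell\ge2,\qquad L'\cdot\ell\ge2,\qquad-K_{X'}\cdot\ell\ge n.
\end{equation}

\medskip
\noindent{\bf Step 3:} The case where $C$ is a point.

By \eqref{eq:ell}, \ref{cmsb} and Proposition~\ref{prop:pencil}, the triple $(X',L',N')$ is $(\p^n,2H,3H)$ or $(Q^n,2H,2H)$, where $H$ is the hyperplane class. In the first case, join a very general point to $\Lambda$ by a line of $\p^n$. Its strict transform has $D$-degree $1$, because $L$ is ample. So it has $N$-degree $1$, contrary to Lemma~\ref{lem:U}.

Hence $\sF'$ is a pencil of hyperplane sections on $Q^n$, and its base locus contains $\Lambda$ by \ref{mult}. Since $N=2(H-D)$ is nef,
$$0\le(H-D)^{\iota+3}\cdot H^{\iota-1}=2-\deg\Lambda.$$
So $\Lambda$ is a linear space or a quadric. In the second case its span is not contained in $Q^n$, because $H-D$ would be negative on a general secant line. This is case (3). These blowups also appear in Andreatta and Occhetta's work on long extremal rays \cite{AO05}.

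\medskip
\noindent{\bf Step 4:} The case where $C$ is a curve.

By \eqref{eq:ell}, \ref{cmsb} and \ref{fujita}, $X'$ is a $\p^{n-1}$-bundle, and $L'$ and $N'$ restrict to $\sO(2)$ on its fibers. We use the notation of \ref{relative}. The center $\Lambda$ dominates $C$ and lies in $\Sing(\sF')$, so $\Lambda\subset B=\p(\sV)$. As $L$ is ample, the general fiber of $\Lambda\to C$ contains its secant lines. So $\Lambda$ is a linear subbundle, of codimension $\iota+1$ in $B$. The strict transform $\tilde B$ of $B$ is smooth over $C$, and \eqref{eq:rel} gives
$$\iota L_{|\tilde B}\equiv-K_{\tilde B/C}+m\Phi.$$

The relative anticanonical class of a smooth family over a curve is never ample \cite[Theorem 3.1]{ADK}. So $m>0$ and $C\cong\p^1$. A section $\sigma$ of $\tilde B$ of least $L$-degree has $-K_{\tilde B/C}\cdot\sigma\le0$, since otherwise it would deform with a point fixed and break. Hence $\iota\le m$, and so $\iota=m=2$. In particular $\Lambda$ is a section, and $-K_{\tilde B/C}\equiv2(L-\Phi)$ is nonnegative on all sections of $\tilde B$.

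Twist $\sE$ so that $\Lambda$ is given by a quotient $\sV\to\sO$, and let $\sV_0$ be the kernel. Put $v:=\deg\sV$, so that $-K_{\tilde B/C}\equiv4\xi-v\Phi-2D$. Let $u\le v/3$ be the smallest degree of a summand of $\sV_0$. The corresponding section of $D\cap\tilde B=\p(\sV_0)$ gives $2u-v\ge0$. So $v\le0$.

Suppose that $\sV$ is not trivial. Its smallest summand $\sO(w)$ then has $w<0$ and $4w\le v$. Every quotient $\sV\to\sO(w)$ gives a section different from $\Lambda$, whose strict transform $\sigma$ satisfies $4w-v-2D\cdot\sigma\ge0$. So $\sV\cong\sO(w)^{\oplus4}$ and all these sections miss $\Lambda$. This is absurd, since they cover $B$.

Therefore $\sV\cong\sO^{\oplus4}$ and $\Lambda=\p^1\times\{pt\}$. The class $L'=2\xi+\Phi$ is positive on $\Lambda$, and on all other curves because $L$ is ample. So $\sE$ is nef, and $X'\cong P(\sO^{\oplus4};a,a)$ with $a\ge0$. This is case (4). \qed

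\section{Log canonical foliations and examples}\label{sec:last}

\subsection{Proof of Theorem~\ref{thm:lc}}

In cases (2)--(5) of Theorem~\ref{thm:main} we have $n>2\iota$. So it is enough to consider $\pi:X\to Y$ as in case (1).

Write $\sF$ as the pullback of a purely transcendental foliation, as in \cite[Section 1]{AD17}, and let $(G,\Delta)$ be the log canonical pair of Lemma~\ref{lem:pos}(2). Then $-(K_G+\Delta)\sim\iota L_{|G}$ is ample, and $G\to Y$ is not constant. By the cone and contraction theorems \cite{Fujino11}, some extremal ray of $G$ is not contracted by $G\to Y$, and this ray has a contraction. Its nontrivial fibers map finitely to $Y$. By \cite[Theorem 1.1]{Fujino22}, if $(G,\Delta)$ is log canonical and $-(K_G+\Delta)$ is $\iota$ times a relatively ample Cartier divisor, then such fibers have dimension at least $\iota-1$. So $\dim Y\ge\iota-1$, and
$$0\le c_Z+\delta=n-1-\iota-\dim Y\le n-2\iota\le2.$$
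Both assertions follow. \qed

\subsection{Examples}

\begin{exmp}
Cases (2)--(5) of Theorem~\ref{thm:main} all occur. Write $H$ for the hyperplane class and $D$ for the exceptional divisor. In (2) we have $L=\xi+H$. In (3), for a general pencil, $L=H+(H-D)$. In (4), $L$ is $2\xi+\Phi$ or $(\xi+\Phi)+(\xi-D)$. These classes are ample, since $\xi$, $H-D$ and $\xi-D$ are base point free. For (5a) and (5b) see \cite{AD17}.

On $P(\sO\oplus\sO(1);a,a)$, and on $P(\sO^{\oplus2};a,b)$ with $a<b$, we have $-K_\sF=2\xi+\Phi$. On the blowup of $P(\sO^{\oplus2};a,a)$ at one point of $B$, we have $-K_\sF=(\xi+\Phi)+(\xi+\Phi-D)$. On the blowup in (5d), $-K_\sF=(\xi+\Phi)+(\xi-D)$. These classes are ample and primitive.
\end{exmp}

\begin{exmp}\label{ex:wild}
Let $Y$ be any projective manifold of positive dimension. Fix integers $c\ge0$, $\delta\ge1$ and $\iota\ge\dim Y+c+\delta-1$. We realize these data in Theorem~\ref{thm:main}(1), with $c_Z=c$.

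Let $g$ be a nonconstant rational function on $Y$ and $z$ a coordinate on $\p^1$. The function $z^{\delta+1}-g$ defines a foliation $\sG$ on $Y\times\p^1$ with normal bundle $\sO_Y(M)\boxtimes\sO(\delta+2)$, for some divisor $M$. Choose $A'$ such that $A:=\iota A'-K_Y-M$ is very ample, and let $k\gg0$. Let $X$ be a general member of $|(c+1)\xi|$ on
$$\p_Y\big(\sO(\iota kA)^{\oplus2}\oplus\sO(A)\oplus\sO^{\oplus\iota+c+\delta}\big).$$
It is smooth, of dimension $n=\dim Y+\iota+c+\delta+1\le2\iota+2$. Its general fiber over $Y$ is a hypersurface of degree $c+1$ and index $\iota+2+\delta$.

The first two summands define a map $X\map Y\times\p^1$, which is smooth in codimension $1$ by a Bertini dimension count. Let $\sF$ be the pullback of $\sG$. Then
$$N=(\delta+2)(\xi-\iota kA)+M,\qquad-K_X=(\iota+2+\delta)\xi-(2\iota k+1)A-K_Y.$$
So $-K_\sF=\iota(\xi+\delta kA-A')$, which is ample, and $\sF$ has index $\iota$.

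Taking $c=0$, $\delta=1$ and $\dim Y=2$ shows that, in each dimension $n\ge6$, the manifolds with a codimension $1$ Fano foliation of index $n-4$ have unbounded Picard number.
\end{exmp}

\end{document}
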